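\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\eps}{\epsilon}
\newcommand{\prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\mean}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\cech}{\v{C}ech }

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\title{Homological Connectivity on Riemannian Manifolds:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bobrowski and Oliveira that locates the
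transition at which a random \cech complex on a closed Riemannian manifold acquires
the homology of the manifold. The proof works with smallest enclosing balls and
computes the volumes it needs by Euclidean scaling. It uses no Morse theory for the
distance function, no Blaschke--Petkantschin formula, no second moment calculation
and no general position assumption.
\end{abstract}

\section{Introduction}

\subsubsection*{Motivation}

A \cech complex built on a dense enough sample from a manifold has the homology of
that manifold. The problem of ``homological connectivity'' is to determine how dense
a random sample has to be. It is the geometric counterpart of a problem solved by
Linial and Meshulam \cite{LM} for combinatorial complexes. The order of magnitude of
the answer goes back to Niyogi, Smale and Weinberger \cite{NSW} and to Kahle
\cite{Kahle}. Bobrowski and Weinberger \cite{BW} located the transition on the flat
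torus, and Bobrowski and Oliveira \cite{BO} did so on every closed Riemannian manifold.

The proof in \cite{BO} has four substantial parts. These are Morse theory for min-type
functions, a Riemannian Blaschke--Petkantschin formula, the construction of
``$\Theta$-cycles'' by covering an annulus, and a second moment estimate for the number
of these cycles. De Kergorlay, Tillmann and Vipond \cite{KTV} follow the same plan for
manifolds with boundary. Bobrowski \cite{Bob} refines the Morse-theoretic analysis and
finds the sharp threshold beyond which homology stops changing. That paper works on
the flat torus and refers to \cite{BO} for the passage to other manifolds. Our purpose
is to prove the theorem of \cite{BO} without any of these four parts.

\subsubsection*{Main Result}

Let $M$ be a smooth compact $d$-dimensional Riemannian manifold without boundary,
scaled to have unit volume. Let $\cP_n$ be a Poisson process on $M$ of constant
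intensity $n$, and let $\cC_r$ be its \cech complex at radius $r>0$. Put
$\Lambda=n\omega_dr^d$, with $\omega_d$ the volume of the Euclidean unit ball.
Homology may be taken with coefficients in any field or in $\mathbb Z$.

\begin{thm}[Theorem 1.1 in \cite{BO}]\label{thm:main}
Let $1\le k\le d-1$, $r=r(n)\to0$ and $w(n)\to\infty$. Then
\[
\lim_{n\to\infty}\prob{H_k(\cC_r)\cong H_k(M)}=
\begin{cases}
1 & \Lambda=\log n+k\log\log n+w(n),\\
0 & \Lambda=\log n+(k-2)\log\log n-w(n),
\end{cases}
\]
where in the second case we assume that $n\Lambda^{k+1}\to\infty$.
\end{thm}

The last assumption is weaker than the condition $\Lambda\to\infty$, which is implicit
in the statement in \cite{BO} and is used in its proof. Some such assumption is
necessary. A nonzero $k$-cycle in $\cC_r$ requires $k+2$ points in a ball of radius
$2r$, and the expected number of such sets is $O(n\Lambda^{k+1})$. If this tends to
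zero and $M$ is a sphere, the limit is therefore $1$.

\subsubsection*{Outline of the proof}

From now on $1\le k\le d-1$ is fixed. The letters $b$ and $C$ denote positive constants
that depend only on $M$ and $k$ and may change from line to line. We write $\beta_k$
for the rank of $H_k$. The theorem follows from two estimates, in which $r_0>0$ is a
constant chosen in Section~\ref{sec:geometry}.

\begin{prop}\label{prop:main}\leavevmode
\begin{enumerate}
\item[(a)] If $r<r_0$, $\Lambda\ge1$ and $\Lambda r\le1$, then
\[
\prob{H_k(\cC_s)\cong H_k(M)\text{ for all }s\in[r,r_0]}
\ge 1-Cn\Lambda^ke^{-\Lambda}-Ce^{-bn}.
\]
\item[(b)] If $r\to0$ and $\Lambda^2r\to0$, then for all large $n$
\[
\mean{2^{-\beta_k(\cC_r)}}\le e^{-b\mu},\qquad\text{where}\quad
\mu=\begin{cases}n\Lambda^{k-2}e^{-\Lambda}&\Lambda\ge1,\\
n\Lambda^{k+1}&\Lambda<1.\end{cases}
\]
\end{enumerate}
\end{prop}

For (a) we group the simplexes by their smallest enclosing balls. If such a ball has
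a sample point in its interior, the group is acyclic (Section~\ref{sec:morse}). This
grouping is due, in Euclidean space, to Attali, Lieutier and Salinas \cite{ALS} and to
Bauer and Edelsbrunner \cite{BE}. Discrete Morse theory was brought to random geometric
complexes in \cite{Kahle}. The remaining simplexes play the role of the critical
points counted in \cite{BW,BO}. To count them we need the distribution of the radius of
a simplex only at resolution $r/\Lambda$, and scaling is accurate enough for that
(Section~\ref{sec:upper}).

For (b) we look for the boundary of a $(k+1)$-simplex with one isolated face
(Section~\ref{sec:lower}). Such boundaries produce the homology of sparse \cech
complexes \cite{Kahle}, and their role near the threshold was found in \cite{Bob}. The
use of isolated faces goes back to \cite{LM}; see \cite{IY} for geometric complexes.
The two scales $\Lambda^{-2}$ and $\Lambda^{-1}$ that keep a face isolated are taken
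from \cite{BW,BO}. We search in disjoint balls, which are independent. This is a
standard device (see e.g.\ \cite{Gorski}), but here it requires the probability of
success in one ball up to a constant factor. We obtain it by adding $d-k$ points that
pin down the center of the isolated face. The enlarged configuration can occur at most
once in a ball, so its probability equals its expected count. This step and the
scaling argument for (a) are the ones that we have not seen in earlier work on the
problem.

\section{Preliminaries}

\subsection{The \cech complex}

We write $B_t(p)$ for the closed ball and $S_t(p)$ for the sphere of radius $t$ about
$p$, in $M$ or in $\R^d$. The \emph{radius} of a finite nonempty set $\sigma$ is
\[
\rho(\sigma)=\min_z\max_{x\in\sigma}\dist(z,x),
\]
and a point $z$ that attains the minimum is a \emph{center} of $\sigma$. The balls
$B_r(x)$, $x\in\sigma$, have a common point exactly when $\rho(\sigma)\le r$. The
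\cech complex of a finite set $\cP$ is therefore
\[
\cC_r(\cP)=\{\emptyset\ne\sigma\subset\cP:\rho(\sigma)\le r\},
\]
and $\cC_r=\cC_r(\cP_n)$. A simplex is \emph{isolated} if it lies in no larger simplex
of the complex. An isolated simplex has coefficient zero in every boundary.

We use the Nerve Lemma in the following form \cite[Corollary 4G.3]{Hatcher}. If all
nonempty intersections of members of a finite open cover of $M$ are contractible, then
the nerve of the cover is homotopy equivalent to $M$.

\subsection{The Poisson process}

Let $\cQ$ be a Poisson process with a finite non-atomic intensity measure $\lambda$.
Its restrictions to disjoint sets are independent. Let $W$ be a measurable set of
$m$-tuples, and let $D(\bx)$ be a ball that depends measurably on $\bx\in W$. Let $N$
count the tuples $\bx\in W$ of distinct points of $\cQ$ for which $D(\bx)$ contains no
further point of $\cQ$. The Mecke equation \cite[Theorem 4.4]{LP} gives
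\begin{equation}\label{eq:mecke}
\mean{N}=\int_We^{-\lambda(D(\bx))}\,\lambda^{\otimes m}(d\bx).
\end{equation}

\section{Riemannian Geometry Ingredients}\label{sec:geometry}

We need two textbook facts (see e.g.\ \cite{Petersen}). Identify each $T_pM$
isometrically with $\R^d$. Since $M$ is compact, the following hold for all small
$r_0>0$ and all $p\in M$.
\begin{itemize}
\item[(G1)] Two distinct points in an open ball of radius at most $2r_0$ about $p$ are
joined by a unique minimizing geodesic. It stays in that ball and depends continuously
on its endpoints, and $\dist(p,\cdot)^2$ is strictly convex along it.
\item[(G2)] For $t\le16r_0$ the map $\exp_p:B_t(0)\to B_t(p)$ is a diffeomorphism. In
these coordinates the metric is $g_{ij}(x)=\delta_{ij}+O(|x|)$, uniformly in $p$.
\end{itemize}

\subsection{Approximations of radii and volumes}

\begin{lem}\label{lem:chart}
There is a constant $A$ such that for $t\le4r_0$ the map $\exp_p:B_t(0)\to B_t(p)$
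multiplies volumes of measurable sets, and radii of finite sets, by factors between
$e^{-At}$ and $e^{At}$.
\end{lem}

\begin{proof}
By (G2), volumes and lengths of curves in $B_{4t}(0)$ change by factors $e^{O(t)}$. In
either metric, a shortest path between two points of the ball of radius $2t$ stays in
the ball of radius $4t$. Hence distances in $B_{2t}(0)$ change by factors $e^{O(t)}$.
In either metric, a subset of the ball of radius $t$ has radius at most $t$, so its
centers lie in the ball of radius $2t$. The claim on radii follows.
\end{proof}

We now fix $r_0$, small enough that also $Ar_0\le1/4$. For $1\le m\le k+1$ let
\[
V_m(t)=\Vol\{(y_0,\dots,y_m)\in M^{m+1}:\rho(\{y_0,\dots,y_m\})\le t\}.
\]

\begin{lem}\label{lem:scaling}
There is a constant $\alpha_m$ such that $|V_m(t)-\alpha_mt^{dm}|\le Ct^{dm+1}$ for
all $t>0$.
\end{lem}

\begin{proof}
Since $V_m\le1$, we may assume that $t\le r_0$. By scaling, the set
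\[
T_s=\{(x_1,\dots,x_m)\in(\R^d)^m:\rho(\{0,x_1,\dots,x_m\})\le s\}\subset B_{2s}(0)^m
\]
has volume $\alpha_ms^{dm}$ for some constant $\alpha_m$. Fix $y_0=p$. The tuples
$(y_1,\dots,y_m)$ that contribute to $V_m(t)$ lie in $B_{2t}(p)^m$. By
Lemma~\ref{lem:chart}, their preimage under $\exp_p$ contains $T_{te^{-2At}}$ and is
contained in $T_{te^{2At}}$. By the same lemma their volume is
$\alpha_mt^{dm}e^{O(t)}$. Now integrate over $p$.
\end{proof}

\subsection{The center of a set}

The next lemma says that the smallest enclosing ball is unique and does not depend on
the points in its interior.

\begin{lem}\label{lem:center}
Let $\sigma\subset M$ have radius $t\le r_0$, and let $c$ be a center of $\sigma$.
Every finite set $\tau$ with $\sigma\cap S_t(c)\subset\tau\subset B_t(c)$ has radius
$t$, and $c$ is its only center. The same holds in $\R^d$ for every $t$.
\end{lem}

\begin{proof}
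As $\sigma\cap S_t(c)$ is nonempty, it suffices to show that $\tau\subset B_t(c')$
forces $c'=c$. Suppose that $c'\ne c$, and let $z$ be an interior point of the
minimizing geodesic from $c$ to $c'$. For $x\in\sigma\cap S_t(c)$ both $c$ and $c'$
lie in $B_t(x)$, so $\dist(x,z)<t$ by (G1). If $z$ is close to $c$, the same strict
inequality holds for the other points of $\sigma$. This contradicts $\rho(\sigma)=t$.
\end{proof}

We denote the unique center by $c(\sigma)$. The radius is continuous in the points of
$\sigma$. A limit of centers is a center, so by uniqueness $c(\sigma)$ is continuous
as well.

\section{Cancellation of Simplexes}\label{sec:morse}

Let $\cP\subset M$ be finite. Call $\sigma\in\cC_{r_0}(\cP)$ \emph{vacant} if the open
ball of radius $\rho(\sigma)$ about $c(\sigma)$ contains no point of $\cP$.

\begin{lem}\label{lem:cancel}
Let $0<r<r_0$, and suppose that no vacant simplex of dimension at most $k+1$ has its
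radius in $(r,r_0]$. Then $H_k(\cC_s(\cP))\cong H_k(\cC_{r_0}(\cP))$ for all
$s\in[r,r_0]$.
\end{lem}

\begin{proof}
Divide the simplexes with radius in $(r,r_0]$ into classes
$\Sigma_1,\dots,\Sigma_\ell$ according to the pair $(c(\sigma),\rho(\sigma))$, and
number the classes by nondecreasing radius. Put
$\cK_i=\cC_r(\cP)\cup\Sigma_1\cup\dots\cup\Sigma_i$. By uniqueness of centers, a face
of a simplex has either a smaller radius or the same center and radius. Hence each
$\cK_i$ is a complex. Every $\cC_s(\cP)$ with $s\in[r,r_0]$ is one of the $\cK_i$. By
the exact sequence of a pair, it suffices to show that $H_j(\cK_i,\cK_{i-1})=0$ for
$j\le k+1$. The relative chain complex has $\Sigma_i$ as a basis.

If the simplexes of $\Sigma_i$ are vacant, their dimensions exceed $k+1$ and we are
done. Otherwise their common open ball contains a point $p\in\cP$. By
Lemma~\ref{lem:center}, $\Sigma_i$ is closed under adding and removing the vertex $p$.
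Define the cone operator on relative chains by
\[
h[x_0,\dots,x_j]=[p,x_0,\dots,x_j],
\]
which is zero if $p$ is already a vertex. For a nonempty set $\tau$ we have
$\tau\in\Sigma_i$ if and only if $\tau\cup\{p\}\in\Sigma_i$. So the usual identity
$\partial h+h\partial=\mathrm{id}$ remains true when the simplexes outside $\Sigma_i$
are set to zero. All the relative homology therefore vanishes.
\end{proof}

\section{Vacant Simplexes -- Upper Bound}\label{sec:upper}

In this section we prove Proposition~\ref{prop:main}(a), and we assume its hypotheses.
Let $N_m$ be the number of vacant $m$-simplexes of $\cP_n$ with radius in $(r,r_0]$.
Vertices have radius zero, so $N_0=0$.

\begin{lem}\label{lem:count}
For $1\le m\le k+1$ we have $\mean{N_m}\le Cn\Lambda^{m-1}e^{-\Lambda}$.
\end{lem}

\begin{proof}
For $j=0,1,2,\dots$ define $t_j$ by $n\omega_dt_j^d=\Lambda+j$. Then $t_0=r$ and
$t_j\le(1+j/\Lambda)r$. If $t_j\le r_0$, Lemma~\ref{lem:chart} gives
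\[
n\Vol(B_{t_j}(p))\ge(\Lambda+j)(1-At_j)\ge\Lambda+j/2-4A\qquad(p\in M).
\]
Indeed, $(\Lambda+j)At_j$ is at most $4A\Lambda r\le4A$ when $j\le\Lambda$, and at most
$2jAr_0\le j/2$ when $j>\Lambda$. Next, by Lemma~\ref{lem:scaling} and
$\Lambda r\le1\le\Lambda$,
\[
\begin{split}
n^m\big(V_m(t_{j+1})-V_m(t_j)\big)
&\le C(\Lambda+j+1)^{m-1}+C(\Lambda+j+1)^mt_{j+1}\\
&\le C(j+2)^{m+1}\Lambda^{m-1}.
\end{split}
\]
Apply \eqref{eq:mecke}, and split the integral according to the interval
$(t_j,t_{j+1}]$ that contains the radius. This gives
\[
\mean{N_m}\le Cn\Lambda^{m-1}e^{-\Lambda}\sum_{j\ge0}(j+2)^{m+1}e^{-j/2},
\]
and the series converges.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}(a)]
Fix a finite cover of $M$ by balls of radius $r_0/2$. With probability at least
$1-Ce^{-bn}$ each of them meets $\cP_n$. In that case the open balls of any radius
$s>r_0$ about the points of $\cP_n$ cover $M$. Their nerve is
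$\{\sigma:\rho(\sigma)<s\}$, which equals $\cC_{r_0}$ for $s$ close to $r_0$ because
$\cP_n$ is finite. By (G1) their nonempty intersections contract along geodesics. The
Nerve Lemma then gives $H_k(\cC_{r_0})\cong H_k(M)$.

By Lemma~\ref{lem:count} and Markov's inequality, the hypothesis of
Lemma~\ref{lem:cancel} fails with probability at most $Cn\Lambda^ke^{-\Lambda}$. The
two conclusions together prove (a).
\end{proof}

\section{Betti Numbers -- Lower Bound}\label{sec:lower}

In this section we prove Proposition~\ref{prop:main}(b). We first describe a
configuration of $d+1$ points in $\R^d$, at unit scale, and then transfer it to $M$.

\subsection{A Euclidean configuration}

Let $u_0,\dots,u_k$ be the vertices of a regular simplex inscribed in the unit sphere
of $\R^k\times\{0\}\subset\R^d$. They sum to zero, and any two have inner product
$-1/k$. For $k<i\le d$ let $u_i$ be the $i$-th standard basis vector. The $u_i$ span
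$\R^d$, so there is $a\in(0,1]$ with
\begin{equation}\label{eq:span}
\max_{0\le i\le d}|\langle u_i,v\rangle|\ge a|v|\qquad(v\in\R^d).
\end{equation}
For a tuple $\bx=(x_0,\dots,x_d)$ of points in $\R^d$ put
\[
\sigma_\bx=\{x_0,\dots,x_k\},\qquad\tau_\bx=\{x_0,\dots,x_{k+1}\},\qquad
c_\bx=c(\sigma_\bx).
\]
Our cycle will be the boundary of $\tau_\bx$, and its isolated face will be
$\sigma_\bx$.

Consider $\bu=(u_0,\dots,u_d)$. The average of $|u_i-z|^2$ over $i\le k$ is $1+|z|^2$,
so $\rho(\sigma_\bu)=1$ and $c_\bu=0$. For $j\le k$, the vector $v=u_{k+1}-u_j$ has a
positive inner product with every point of $\tau_\bu\setminus\{u_j\}$. For small
$t>0$ these points are at distance less than $1$ from $tv$, so
$\rho(\tau_\bu\setminus\{u_j\})<1$. By continuity, there are $\delta>0$ and an open
neighborhood $U$ of $\bu$ such that every $\bx\in U$ satisfies
\begin{equation}\label{eq:U}
|x_i-u_i|\le\frac a4\quad(i\le d),\qquad|c_\bx|\le\frac a4,\qquad
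\rho(\tau_\bx\setminus\{x_j\})\le1-\delta\quad(j\le k).
\end{equation}
The balls $B_{a/4}(u_i)$ are disjoint, so the points $x_i$ are distinct. Let $W_\eps$
be the open set of those $\bx\in U$ for which
\begin{equation}\label{eq:W}
1-2\eps^2<\rho(\sigma_\bx)<1-\eps^2,\qquad
1+4\eps<|x_i-c_\bx|<1+5\eps\quad(k<i\le d).
\end{equation}

\begin{lem}\label{lem:volume}
For all small $\eps>0$ we have $\Vol(W_\eps)\ge b\eps^{d-k+2}$.
\end{lem}

\begin{proof}
Fix a small $\eta>0$. Consider the tuples $(x_0,\dots,x_k)$ whose radius $\rho$
satisfies $|x_i-\rho u_i|<\eta\rho$ for all $i\le k$. They form a nonempty open cone.
By scaling, the part of this cone with $\rho<t$ has volume $\gamma t^{d(k+1)}$, where
$0<\gamma<\infty$. So the part with $1-2\eps^2<\rho<1-\eps^2$ has volume at least
$b\eps^2$.

Given a tuple in this part, with center $c$, take $x_i=c+s_i\theta_i$ for $k<i\le d$.
Here $1+4\eps<s_i<1+5\eps$, and $\theta_i$ is a unit vector within $\eta$ of $u_i$.
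Each of these $d-k$ points ranges over a set of volume at least $b\eps$. If $\eta$ and
$\eps$ are small enough, continuity of the center gives $\bx\in U$, and hence
$\bx\in W_\eps$. Fubini's theorem completes the proof.
\end{proof}

Put $\kappa=5+15/a$. Fix $0<\eps_0\le\min(\delta,1/\kappa)$ so that
Lemma~\ref{lem:volume} holds for $\eps\le\eps_0$. From now on $0<\eps\le\eps_0$. In
particular $\eps\le1/20$ and $1-\delta<1-2\eps^2$. We say that $\bx\in W_\eps$ is
\emph{exposed} in a set $\cQ\subset\R^d$ if
\[
\cQ\cap B_{1+\kappa\eps}(c_\bx)=\{x_0,\dots,x_d\}.
\]
The next lemma takes the place of a second moment calculation.

\begin{lem}\label{lem:unique}
At most one tuple in $W_\eps$ is exposed in any given set $\cQ$.
\end{lem}

\begin{proof}
Let $\bx\in W_\eps$. By \eqref{eq:U} and \eqref{eq:W}, removing any point from
$\sigma_\bx$ decreases its radius. By Lemma~\ref{lem:center}, all its points are then
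at distance exactly $\rho(\sigma_\bx)$ from $c_\bx$. Thus
$1-\eps\le|x_i-c_\bx|\le1+5\eps$ for all $i\le d$. If $\bx$ is exposed, it follows
that every point of $\cQ$ is at distance at least $1-\eps$ from $c_\bx$.

Let $\bx$ and $\bx'$ be exposed, and write $c=c_\bx$ and $c'=c_{\bx'}$. After
exchanging the two tuples if necessary, \eqref{eq:span} gives an index $i$ with
$\langle u_i,c'-c\rangle\ge a|c'-c|$. By \eqref{eq:U}, the vector $2x_i-c-c'$ is
within $a$ of $2u_i$. Hence
\[
\begin{split}
a|c'-c|\le\langle2x_i-c-c',\,c'-c\rangle&=|x_i-c|^2-|x_i-c'|^2\\
&\le(1+5\eps)^2-(1-\eps)^2\le15\eps.
\end{split}
\]
So each $x_j'$ is within $1+5\eps+15\eps/a=1+\kappa\eps$ of $c$, and must be one of
$x_0,\dots,x_d$. Since the balls $B_{a/4}(u_j)$ are disjoint, $x'_j=x_j$.
\end{proof}

\subsection{Cycles in the manifold}

Assume the hypotheses of Proposition~\ref{prop:main}(b), and take
$\eps=\eps_0/\max(1,\Lambda)$. Then $r=o(\eps^2)$, so we may assume that $n$ is large
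enough that $r\le r_0$ and $e^{4Ar}\le1+\eps^2$. For $p\in M$ define
\[
\phi:B_4(0)\to B_{4r}(p),\quad\phi(x)=\exp_p(rx),\qquad\cQ=\phi^{-1}(\cP_n).
\]
By Lemma~\ref{lem:chart}, $\phi$ multiplies radii by $r$ and volumes by $r^d$, up to a
factor $1+\eps^2$ in either direction. Let $E_p$ be the event that some
$\bx\in W_\eps$ satisfies
\begin{equation}\label{eq:E}
\tau_\bx\subset\cQ\qquad\text{and}\qquad\cQ\cap B_{1+4\eps}(c_\bx)=\sigma_\bx.
\end{equation}
This event depends only on $\cP_n\cap B_{4r}(p)$.

\begin{lem}\label{lem:cycle}
If $\bx\in W_\eps$ satisfies \eqref{eq:E}, then all $k$-faces of $\phi(\tau_\bx)$
belong to $\cC_r$, and $\phi(\sigma_\bx)$ is isolated in $\cC_r$.
\end{lem}

\begin{proof}
By \eqref{eq:U} and \eqref{eq:W}, each $k$-face of $\tau_\bx$ has radius at most
$1-\eps^2$. Its image has radius at most $(1+\eps^2)(1-\eps^2)r<r$.

Suppose that $\phi(\sigma_\bx)\cup\{q\}\in\cC_r$. Then $q$ is within $2r$ of
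$\phi(x_0)\in B_{2r}(p)$. So $q=\phi(y)$ for some $y\in\cQ$, and
$\sigma_\bx\cup\{y\}$ lies in a Euclidean ball $B_{1+\eps^2}(z)$. Write
$\rho=\rho(\sigma_\bx)$ and $c=c_\bx$. By the parallelogram law,
\[
\rho^2\le\max_{i\le k}\Big|x_i-\frac{c+z}2\Big|^2
\le\frac{\rho^2+(1+\eps^2)^2}2-\frac{|z-c|^2}4.
\]
As $\rho>1-2\eps^2$, this gives $|z-c|^2\le12\eps^2$. Hence
$|y-c|\le1+\eps^2+\sqrt{12}\,\eps\le1+4\eps$, and $y\in\sigma_\bx$ by \eqref{eq:E}.
\end{proof}

\begin{lem}\label{lem:prob}
For every $p\in M$ we have $\prob{E_p}\ge b\mu\Lambda/n$.
\end{lem}

\begin{proof}
The set $\cQ$ is a Poisson process on $B_4(0)$. Its intensity measure $\lambda$ has
density within a factor $1+\eps^2$ of $nr^d=\Lambda/\omega_d$.

Suppose that $\Lambda\ge1$, so that $\eps=\eps_0/\Lambda$. For $\bx\in W_\eps$ the
ball $B_{1+\kappa\eps}(c_\bx)$ has $\lambda$-measure at most
$\Lambda(1+\eps^2)(1+\kappa\eps)^d\le\Lambda+C$. An exposed tuple satisfies
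\eqref{eq:E}, and by Lemma~\ref{lem:unique} the number $N$ of exposed tuples is $0$ or
$1$. By \eqref{eq:mecke} and Lemma~\ref{lem:volume},
\[
\prob{E_p}\ge\mean{N}\ge b\Lambda^{d+1}\Vol(W_\eps)\,e^{-\Lambda}
\ge b\Lambda^{k-1}e^{-\Lambda}.
\]

Suppose that $\Lambda<1$, so that $\eps=\eps_0$. The event $E_p$ occurs if
$\cQ=\tau_\bx$ for some $\bx\in W_{\eps_0}$. The projection of $W_{\eps_0}$ to its
first $k+2$ points is a fixed nonempty open set, and $\lambda(B_4(0))\le C$. So this
has probability at least $b\Lambda^{k+2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}(b)]
Choose a maximal set of points $p_1,\dots,p_L\in M$ with pairwise distances greater
than $8r$. The balls $B_{8r}(p_i)$ cover $M$ and have volume at most $Cr^d$, so
$L\ge bn/\Lambda$. The balls $B_{4r}(p_i)$ are disjoint, so the events $E_{p_i}$ are
independent. Let $X$ be the number of them that occur.

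By Lemma~\ref{lem:cycle}, each event that occurs supplies a $k$-cycle
$\partial\phi(\tau_\bx)$ of $\cC_r$ with vertices in $B_{4r}(p_i)$. The isolated
simplex $\phi(\sigma_\bx)$ has coefficient $\pm1$ in this cycle. It has coefficient
$0$ in the cycles from the other balls and in every boundary. So these $X$ cycles are
linearly independent in $H_k(\cC_r)$, and $\beta_k(\cC_r)\ge X$. By
Lemma~\ref{lem:prob},
\[
\mean{2^{-\beta_k(\cC_r)}}\le\mean{2^{-X}}
=\prod_{i=1}^L\Big(1-\tfrac12\prob{E_{p_i}}\Big)\le e^{-b\mu}.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Throughout, $n$ is large.

\medskip\noindent\textbf{Upper threshold:}
Put $w'=\min(w(n),\log n)$, and let $r'\le r$ be the radius that corresponds to
$\Lambda'=\log n+k\log\log n+w'$. Then $1\le\Lambda'\le3\log n$, so $\Lambda'r'\to0$
and $n(\Lambda')^ke^{-\Lambda'}\le3^ke^{-w'}\to0$. Since $r\in[r',r_0]$,
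Proposition~\ref{prop:main}(a) applied at $r'$ shows that $H_k(\cC_r)\cong H_k(M)$
with probability tending to $1$.

\medskip\noindent\textbf{Lower threshold:}
Here $\Lambda\le2\log n$, so $\Lambda^2r\to0$. Moreover
\[
\mu\ge\begin{cases}
n\Lambda^{k+1}&\Lambda<1,\\
\sqrt n/\log n&1\le\Lambda\le\frac12\log n,\\
be^{w(n)}&\Lambda>\frac12\log n,
\end{cases}
\]
where the last case follows from $\mu=(\Lambda/\log n)^{k-2}e^{w(n)}$. Thus
$\mu\to\infty$. By Markov's inequality and Proposition~\ref{prop:main}(b),
\[
\prob{H_k(\cC_r)\cong H_k(M)}\le\prob{\beta_k(\cC_r)\le\beta_k(M)}
\le2^{\beta_k(M)}e^{-b\mu}\to0.\qedhere
\]
\end{proof}

\section{Discussion}

The manifold entered the proof only through the convexity of small balls and the
distortion $1+O(r)$ of normal coordinates. Near the threshold this distortion is a
negative power of $n$, while the finest relative scale in the argument is
$(\log n)^{-2}$. This is why no curvature expansion is needed.

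Proposition~\ref{prop:main} gives a little more than Theorem~\ref{thm:main}. Above the
upper threshold, homology is correct at all radii up to the constant $r_0$
simultaneously. Below the lower threshold, $\beta_k(\cC_r)\ge b\mu$ outside an event
whose probability is exponentially small in $\mu$, and this holds all the way down to
the appearance of the first $k$-cycles. We have not addressed the range between the two
thresholds, for which we refer to the analysis of the flat torus in \cite{Bob}.

\begin{thebibliography}{99}

\bibitem{ALS}
D.~Attali, A.~Lieutier and D.~Salinas.
Vietoris--Rips complexes also provide topologically correct reconstructions of sampled
shapes. \emph{Computational Geometry}, 46(4):448--465, 2013.

\bibitem{BE}
U.~Bauer and H.~Edelsbrunner.
The Morse theory of \v{C}ech and Delaunay complexes.
\emph{Transactions of the American Mathematical Society}, 369(5):3741--3762, 2017.

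\bibitem{Bob}
O.~Bobrowski.
Homological connectivity in random \v{C}ech complexes.
\emph{Probability Theory and Related Fields}, 183:715--788, 2022.

\bibitem{BO}
O.~Bobrowski and G.~Oliveira.
Random \v{C}ech complexes on Riemannian manifolds.
\emph{Random Structures \& Algorithms}, 54(3):373--412, 2019. arXiv:1704.07204.

\bibitem{BW}
O.~Bobrowski and S.~Weinberger.
On the vanishing of homology in random \v{C}ech complexes.
\emph{Random Structures \& Algorithms}, 51(1):14--51, 2017.

\bibitem{Gorski}
C.~Gorski.
Detection of first homology via random geometric graphs in the thermodynamic regime.
arXiv:2608.25065, 2026.

\bibitem{Hatcher}
A.~Hatcher.
\emph{Algebraic Topology}. Cambridge University Press, 2002.

\bibitem{IY}
S.~K.~Iyer and D.~Yogeshwaran.
Thresholds for vanishing of `isolated' faces in random \v{C}ech and Vietoris--Rips
complexes. \emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et
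Statistiques}, 56(3):1869--1897, 2020.

\bibitem{Kahle}
M.~Kahle.
Random geometric complexes.
\emph{Discrete \& Computational Geometry}, 45(3):553--573, 2011.

\bibitem{KTV}
H.-L.~de Kergorlay, U.~Tillmann and O.~Vipond.
Random \v{C}ech complexes on manifolds with boundary. arXiv:1906.07626, 2019.

\bibitem{LP}
G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{LM}
N.~Linial and R.~Meshulam.
Homological connectivity of random 2-complexes.
\emph{Combinatorica}, 26(4):475--487, 2006.

\bibitem{NSW}
P.~Niyogi, S.~Smale and S.~Weinberger.
Finding the homology of submanifolds with high confidence from random samples.
\emph{Discrete \& Computational Geometry}, 39:419--441, 2008.

\bibitem{Petersen}
P.~Petersen.
\emph{Riemannian Geometry}. Graduate Texts in Mathematics 171, Springer, second
edition, 2006.

\end{thebibliography}

\end{document}
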